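\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}

\title{Measure-preserving $C^1$ maps form a topological manifold but not a differentiable submanifold}
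\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $C^1$ expanding maps of a closed manifold which preserve a smooth volume form a locally contractible space. This confirms a conjecture of Boukhecham and Ounesli from 2023. The conjecture follows from a study of the space of all measure-preserving $C^1$ maps between two closed manifolds of equal dimension, which has two parts. Firstly, we show that this space is a neighbourhood retract in which the smooth maps are dense, extending Avila's regularisation theorem to non-invertible measure-preserving maps. In dimension at least two it is a topological Hilbert manifold. Secondly, we show that in dimension at least two it is nowhere a differentiable submanifold of the space of $C^1$ maps. In particular, the group of volume-preserving $C^1$ diffeomorphisms is not a submanifold of the group of $C^1$ diffeomorphisms.
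\end{abstract}

\section{Introduction}

This paper settles a conjecture of Boukhecham and Ounesli~\cite{BO}, which predicts that nearby volume-preserving expanding maps can be joined by short arcs of such maps. Throughout, a map $f$ is said to preserve a measure $\mu$ if the pushforward $f_\sharp\mu$ equals $\mu$.

\begin{conj}[Boukhecham--Ounesli]\label{conj}
Let $M$ be a closed Riemannian manifold. The space of $C^1$ expanding maps of $M$ with a given number of sheets which preserve the Riemannian volume is locally arcwise connected in the $C^1$ topology.
\end{conj}

Boukhecham and Ounesli determined this space for orientation-preserving maps of degree two on the circle, where one branch of the map determines the other. For smooth maps, statements of this kind follow from Moser's theorem~\cite{Mo}: one joins two maps by an arbitrary short arc and then corrects the volume along the arc. For $C^1$ maps the error to be corrected is merely a continuous density. Burago and Kleiner~\cite{BK} and McMullen~\cite{McM} showed that in dimension at least two such a density need not be the Jacobian of any bilipschitz map, so the correction may not exist.

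The same obstacle appears in the problem of Palis and Pugh~\cite{PP} of approximating conservative maps by smooth ones. After work of Zehnder~\cite{Ze} in higher regularity, Avila~\cite{Av} solved that problem for $C^1$ maps which pull one smooth volume form back to another. His theorem covers volume-preserving diffeomorphisms. It does not cover general measure-preserving maps with several sheets, whose Jacobian $J_f$ is a continuous function subject only to the equation
\begin{equation}\label{eq:sum}
\sum_{x\in f^{-1}(y)}\frac{1}{J_f(x)}=1\qquad\text{for all }y.
\end{equation}

Let $M$ and $N$ be closed, connected, smooth manifolds of dimension $n$, carrying probability measures $\mu$ and $\nu$ with smooth positive densities. We regard $N$ as a submanifold of some $\R^m$, and consider the following subsets of the Banach space $\cB:=C^1(M,\R^m)$:
\begin{align*}
\cP&:=\{f\in C^1(M,N)\colon f_\sharp\mu=\nu\},\\
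\cC&:=\{f\in C^1(M,N)\colon f\text{ is a local diffeomorphism}\}.
\end{align*}
We will see that $\cP\subseteq\cC$. When $M=N$ and $\mu=\nu$, the space in Conjecture~\ref{conj} is open in $\cP$. The conjecture is therefore contained in part~(i) of our main result.

\begin{thm}\label{thm:main}
\begin{enumerate}[(i)]
\item $\cP$ is a retract of an open subset of $\cB$. In particular, every open subset of $\cP$ is locally contractible.
\item There is a continuous map $H\colon\cP\times[0,1]\to\cP$ such that $H(f,0)=f$ and $H(f,s)$ is smooth for every $s>0$. In particular, smooth maps are dense in $\cP$.
\item The inclusion $\cP\to\cC$ is a homotopy equivalence.
\item If $n\geq2$, then $\cP$ is locally homeomorphic to the Hilbert space $\ell_2$.
\end{enumerate}
\end{thm}

For diffeomorphisms the density statement in (ii) is Avila's theorem. His proof builds the approximation successively over the skeleta of a fine cubical decomposition. We instead mollify the map at a scale $t$ and apply Moser's method once. This succeeds because the error in the volume is smooth at scale $t$ and is also the divergence of a vector field of size $o(t)$. The construction depends continuously on the map, and this yields the topological conclusions.

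One may hope to improve (iv) to a differentiable statement. Ebin and Marsden~\cite{EM} proved that the volume-preserving diffeomorphisms of Sobolev class $H^s$, $s>n/2+1$, form a smooth submanifold of the group of all $H^s$ diffeomorphisms. Their proof rests on the Hodge decomposition, which is not available in $C^1$. We show that the conclusion itself fails there. We call $\cP$ a \emph{differentiable submanifold near} $f$ if some $C^1$ diffeomorphism between open subsets of $\cB$ carries a neighbourhood of $f$ in $\cP$ onto a relatively open subset of a closed linear subspace. The subspace is not required to be complemented.

\begin{thm}\label{thm:notsub}
Let $n\geq2$. Then $\cP$ is not a differentiable submanifold near any of its points. No retraction of a neighbourhood of $\cP$ onto $\cP$ is Fr\'echet differentiable at a smooth element of $\cP$.
\end{thm}

The reason is local. If $\phi$ preserves volume and is close to the identity, one expects $\phi-\id$ to be divergence-free up to an error of second order. In the $C^1$ norm this expectation fails as badly as possible: no divergence-free field need approximate $\phi-\id$ appreciably better than the zero field does.

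\begin{thm}\label{thm:local}
Let $n\geq2$, let $B\subseteq\R^n$ be an open ball and let $\varepsilon>0$. There is a smooth volume-preserving diffeomorphism $\phi$ of $\R^n$, compactly supported in $B$, such that $0<\norm{\phi-\id}_1<\varepsilon$ and
\[
\norm{\phi-\id-v}_1\geq(1-\varepsilon)\norm{\phi-\id}_1
\]
for every divergence-free vector field $v\in C^1(\overline B,\R^n)$.
\end{thm}

The proof uses nested generations of thin strips. This device goes back to Ornstein~\cite{Or} and underlies the counterexamples to Lipschitz solvability in~\cite{BK,McM}; see also Preiss~\cite{Pr}. Here the map built on the strips has to preserve volume exactly. We achieve this by writing a diagonal matrix as a long product of small shears.

\subsection*{Structure of the paper.}
Section~\ref{sec:reg} constructs the regularisation. Section~\ref{sec:shear} is independent of it and contains the proof of Theorem~\ref{thm:local}. In Section~\ref{sec:conj} we prove Theorem~\ref{thm:main}, and with it Conjecture~\ref{conj}. Theorem~\ref{thm:notsub} is proved in Section~\ref{sec:tangent}. Two routine verifications are left to the appendix.

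\subsection*{Notation.}
\paragraph{Norms.} Smooth means $C^\infty$, and $\norm{\cdot}_j$ denotes a $C^j$ norm. For vector fields on a Euclidean ball we take $\norm{v}_1=\sup|v|+\sup\norm{Dv}$, where matrices carry the operator norm. The identity matrix is $I$. A diffeomorphism is compactly supported in $U$ if it is the identity outside a compact subset of $U$.

\paragraph{Charts and measures.} We fix a smooth retraction $\pi$ of an open neighbourhood of $N$ in $\R^m$ onto $N$. A chart is \emph{flat} if it carries $\mu$, or $\nu$, to Lebesgue measure. Flat charts exist about every point: replace the first coordinate by the integral of the density in that coordinate. Divergences on $N$ are taken with respect to $\nu$, so they are Euclidean divergences in flat charts. No orientation is needed.

\paragraph{Mappings.} The Jacobian $J_f$ is $|\det Df|$ computed in flat charts. If $f\in\cP$ and $A\subseteq M$ is compact, then $\mu(A)\leq\nu(f(A))\leq\int_AJ_f\,d\mu$. Hence $J_f\geq1$ and $\cP\subseteq\cC$. The set $\cP$ is closed in $\cB$, and $\cC$ is open in $C^1(M,N)$.

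\section{Regularisation of covering maps.}\label{sec:reg}

Every $f\in\cC$ is a finite covering. For a continuous scalar or vector-valued function $u$ on $M$ put
\[
L_fu(y):=\sum_{x\in f^{-1}(y)}\frac{u(x)}{J_f(x)},\qquad \rho_f:=L_f1.
\]
By change of variables, $\int\psi\,L_fu\,d\nu=\int(\psi\circ f)\,u\,d\mu$ for continuous $\psi$. Thus $f_\sharp\mu=\rho_f\nu$, and $f\in\cP$ exactly when $\rho_f=1$, which is~\eqref{eq:sum}. The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:transfer}
The map $(f,u)\mapsto L_fu$ is continuous from $\cC\times C^0$ to $C^0$. If $g\in\cC$ is smooth, then so is $\rho_g$, and $g\mapsto\rho_g$ is continuous from the $C^2$ topology to the $C^1$ topology. Every $f\in\cC$ has a neighbourhood in $\cC$ on whose smooth elements an estimate $\norm{\rho_g}_1\leq C(1+\norm{g}_2)$ holds.
\end{lemma}

Fix a smooth, even probability density $\theta$ supported in the unit ball of $\R^n$, and write $\theta_t(x)=t^{-n}\theta(x/t)$. On each of $M$ and $N$ fix a finite smooth partition of unity $(\chi_\alpha)$ subordinate to flat charts. Choose $t_0\in(0,1)$ so that the closed $t_0$-neighbourhood of each $\supp\chi_\alpha$ stays in its chart. For $u\in\cB$ and $0<t<t_0$ let
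\[
S_tu:=\sum_\alpha\theta_t*(\chi_\alpha u),
\]
each convolution being taken in the corresponding chart.

\begin{lemma}\label{lem:smooth}
The function $S_tu$ is smooth, and $(u,t)\mapsto S_tu$ is continuous from $\cB\times(0,t_0)$ to $C^2$. If $u_k\to u$ in $\cB$ and $t_k\to0$, then
\[
S_{t_k}u_k\to u\text{ in }\cB,\qquad\norm{S_{t_k}u_k-u_k}_0=o(t_k),\qquad\norm{S_{t_k}u_k}_2=o(1/t_k).
\]
\end{lemma}

Choose a Riemannian metric on $N$ with volume $\nu$. For continuous $e$ of mean zero put $\cG e:=\nabla\Delta^{-1}e$, so that $\dv\cG e=e$ in the sense of distributions. By the $W^{2,p}$ and Schauder estimates~\cite{GT}, $\cG$ is bounded from $C^0$ to $C^0$ and from $C^1$ to $C^1$, and it preserves smoothness.

The divergence equation cannot in general be solved with a gain of one derivative in these norms. The following lemma, a quantitative form of de Rham's regularisation~\cite{dR}, recovers the gain for data which live at a single scale.

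\begin{lemma}\label{lem:div}
Let $0<t<t_0$ and let $Y$ be a continuous vector field on $N$ whose distributional divergence $E$ is smooth. There is a smooth vector field $V$ with $\dv V=E$ and
\[
\norm{V}_0\leq C\bigl(\norm{Y}_0+t\norm{E}_0\bigr),\qquad
\norm{V}_1\leq C\bigl(t^{-1}\norm{Y}_0+t\norm{E}_1\bigr),
\]
where $C$ is independent of $t$ and $Y$. Moreover, $V\in C^1$ depends continuously on $(t,Y,E)\in(0,t_0)\times C^0\times C^1$.
\end{lemma}
\begin{proof}
For a smooth compactly supported function $u$ on $\R^n$ define the vector field
\[
K_tu(x):=\int_0^1\int_{\R^n}tz\,u(x-stz)\,\theta(z)\,dz\,ds.
\]
Then $\dv K_tu=u-\theta_t*u$ and $\norm{K_tu}_j\leq Ct\norm{u}_j$ for $j=0,1$. In the chart of $\chi_\alpha$ set
\[
V_\alpha:=\theta_t*(\chi_\alpha Y)+K_t(\chi_\alpha E),\qquad e_\alpha:=\theta_t*(Y\cdot\nabla\chi_\alpha),
\]
and extend both by zero. Since $\dv(\chi_\alpha Y)=\chi_\alpha E+Y\cdot\nabla\chi_\alpha$, we have $\dv V_\alpha=\chi_\alpha E+e_\alpha$. The smooth function $e:=\sum_\alpha e_\alpha=\dv(\sum_\alpha V_\alpha-Y)$ has mean zero and satisfies $\norm{e}_j\leq Ct^{-j}\norm{Y}_0$ for $j=0,1$. Take
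\[
V:=\sum_\alpha V_\alpha-\cG e.
\]
The estimates and the continuous dependence can be read off from these formulas.
\end{proof}

\paragraph{The regularising map.}
For $f\in\cC$ and $0<t<t_0$ consider
\[
f^s:=\pi\circ\bigl((1-s)f+sS_tf\bigr),\qquad s\in[0,1].
\]
Let $\cD$ be the set of pairs $(f,t)$ for which all the maps $f^s$ are defined and belong to $\cC$. It is open in $\cC\times(0,t_0)$. By Lemma~\ref{lem:smooth},
\begin{equation}\label{eq:D}
\text{every $f\in\cC$ has a neighbourhood $O$ with $O\times(0,t_O]\subseteq\cD$ for some $t_O>0$.}
\end{equation}

Fix $(f,t)\in\cD$. The map $g:=f^1$ is smooth, and so is $E:=\rho_g-1$. Since $\partial_sf^s(x)$ is tangent to $N$ at $f^s(x)$, the function $L_{f^s}(\partial_sf^s)$ is a continuous vector field on $N$. For smooth $\psi$ we have
\[
\frac{d}{ds}\int\psi\,\rho_{f^s}\,d\nu=\frac{d}{ds}\int\psi\circ f^s\,d\mu=\int d\psi\bigl(L_{f^s}(\partial_sf^s)\bigr)\,d\nu.
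\]
Integrating in $s$, we find that $E=\dv Y$, where
\begin{equation}\label{eq:Y}
Y:=\cG(\rho_f-1)-\int_0^1L_{f^s}(\partial_sf^s)\,ds.
\end{equation}
Let $V$ be given by Lemma~\ref{lem:div}. Following Moser~\cite{Mo} and Dacorogna and Moser~\cite{DM}, put
\[
\sigma_s:=1+(1-s)E=(1-s)\rho_g+s>0,\qquad X_s:=V/\sigma_s,
\]
and let $(h_s)_{s\in[0,1]}$ be the flow of $X_s$ starting at the identity. As $\partial_s\sigma_s+\dv(\sigma_sX_s)=0$, we have $(h_s)_\sharp(\sigma_0\nu)=\sigma_s\nu$. Hence
\[
R(f,t):=h_1\circ g
\]
is a smooth element of $\cP$.

\begin{prop}\label{prop:R}
The map $R\colon\cD\to\cP$ is continuous. If $f_k\in\cC$, $f_k\to f\in\cP$, $t_k\to0$ and
\[
\norm{\rho_{f_k}-1}_0=o(t_k),
\]
then $(f_k,t_k)\in\cD$ for large $k$ and $R(f_k,t_k)\to f$.
\end{prop}
\begin{proof}
By Lemmas~\ref{lem:transfer} and~\ref{lem:smooth}, the objects $g\in C^2$, $E\in C^1$ and $Y\in C^0$ depend continuously on $(f,t)$. Therefore so do $V$, $X_s$ and $h_s$ in the $C^1$ topology, uniformly in $s$. This proves the first statement.

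For the second, $(f_k,t_k)\in\cD$ eventually by~\eqref{eq:D}. We attach the index $k$ to the objects constructed from this pair. Lemma~\ref{lem:smooth} and the chain rule give, uniformly in $s$,
\[
f_k^s\to f\text{ in }\cB,\qquad\norm{\partial_sf_k^s}_0=o(t_k),\qquad\norm{g_k}_2=o(1/t_k).
\]
By Lemma~\ref{lem:transfer}, the densities $\rho_{f_k^s}$ converge uniformly to $1$. The same lemma and~\eqref{eq:Y} now yield
\[
\norm{E_k}_0=o(1),\qquad\norm{E_k}_1=o(1/t_k),\qquad\norm{Y_k}_0=o(t_k).
\]
Lemma~\ref{lem:div} gives $\norm{V_k}_0=o(t_k)$ and $\norm{V_k}_1=o(1)$. Consequently
\[
\sup_s\norm{X_{k,s}}_1\leq C\bigl(\norm{V_k}_1+\norm{V_k}_0\norm{E_k}_1\bigr)\to0.
\]
So $h_{k,1}\to\id$ in $C^1$, and $R(f_k,t_k)=h_{k,1}\circ g_k\to f$.
\end{proof}

\section{Volume-preserving mappings near the identity.}\label{sec:shear}

In this section $n\geq2$ and $B\subseteq\R^n$ is an open ball. We will construct a volume-preserving map whose derivative is stretched in the direction $e_1$ on a very thin set. The set is arranged so that no divergence-free field can have a different average stretch there than it has on the region we started from.

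\paragraph{Notation.} For $i\in\{1,2\}$ write $i'=3-i$, and let $W_i$ be the matrix with $W_ix=x_ie_{i'}$. Fix a smooth $1$-periodic function $p$ of mean zero with $|p'|\leq1$ and $p'=1$ on $[-\frac1{10},\frac1{10}]$.

\medskip
We begin by localising a rapidly oscillating shear.

\begin{lemma}\label{lem:shear}
Let $U\subseteq\R^n$ be bounded and open, $K\subseteq U$ compact and $i\in\{1,2\}$. There are constants $C,k_0$ and an open set $K'$ with $K\subseteq K'\subseteq U$ with the following property. For each integer $k\geq k_0$ there is a smooth volume-preserving flow $(\psi_{a,k})_{a\in\R}$, compactly supported in $U$, such that for $|a|\leq\frac12$
\begin{gather*}
\norm{\psi_{a,k}-\id}_0\leq C|a|/k,\qquad\norm{D\psi_{a,k}-I}_0\leq4|a|,\\
\psi_{a,k}(x)=x+\frac ak\,p(kx_i)\,e_{i'}\quad\text{for }x\in K'.
\end{gather*}
\end{lemma}
\begin{proof}
Let $P$ be a periodic primitive of $p$. Choose $\chi\in C_c^\infty(U,[0,1])$ equal to $1$ on a neighbourhood of the closure of some open set $K'\supseteq K$. Put
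\[
\Psi:=k^{-2}\chi(x)P(kx_i),\qquad Z:=\partial_i\Psi\,e_{i'}-\partial_{i'}\Psi\,e_i,
\]
and let $\psi_{a,k}$ be the flow of the divergence-free field $Z$. We have $\norm{Z}_0=O(1/k)$ and $DZ=\chi\,p'(kx_i)W_i+O(1/k)$. So $\norm{DZ}_0\leq2$ for large $k$, and Gr\"onwall's inequality gives $\norm{D\psi_{a,k}-I}_0\leq e^{2|a|}-1\leq4|a|$. For large $k$ and $|a|\leq\frac12$, trajectories from $K'$ stay in the interior of $\{\chi=1\}$, where $Z=k^{-1}p(kx_i)e_{i'}$. This gives the last formula.
\end{proof}

A \emph{weight} is a non-negative function in $C_c^\infty(B)$. We call two weights $w,w'$ \emph{$\eta$-equivalent} if
\[
\Bigl|\int(w'-w)\Bigr|\leq\eta\qquad\text{and}\qquad\Bigl|\int(w'-w)\,\partial_1v_1\Bigr|\leq\eta\norm{v}_1
\]
for all divergence-free $v\in C^1(\overline B,\R^n)$. Errors add under concatenation of equivalences. The next lemma says that a weight may be concentrated on thin strips, in either of two directions, at a negligible cost.

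\begin{lemma}\label{lem:weight}
Let $w$ be a weight, $i\in\{1,2\}$, $\eta>0$, and let $q\geq0$ be smooth and $1$-periodic with mean one. For all large $k$, the weight $w(x)q(kx_i)$ is $\eta$-equivalent to $w$.
\end{lemma}
\begin{proof}
Let $Q$ be a periodic primitive of $q-1$. Integration by parts gives $\int(q(kx_i)-1)w=O(1/k)$. For $j\neq i$, integrating by parts first in $x_j$ and then in $x_i$ gives
\[
\int\bigl(q(kx_i)-1\bigr)w\,\partial_jv_j=\frac1k\int Q(kx_i)\,\partial_i(v_j\,\partial_jw).
\]
This is at most $C\norm{v}_1/k$ in absolute value, with $C$ independent of $k$ and $v$. If $i=2$, take $j=1$. If $i=1$, use $\partial_1v_1=-\sum_{j\geq2}\partial_jv_j$.
\end{proof}

Shears in the two directions do not commute. Alternating them, we can accumulate a stretch which the preceding lemma denies to divergence-free fields.

\begin{lemma}\label{lem:stretch}
Let $U\subseteq B$ be open, $w$ a weight supported in $U$, and $\lambda,\eta>0$. There are a smooth volume-preserving diffeomorphism $\phi$, compactly supported in $U$, and a weight $w'$, supported in $U$ and $\eta$-equivalent to $w$, such that
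\[
\norm{\phi-\id}_0\leq\eta,\qquad\norm{D\phi-I}_0\leq\max\{\lambda,\lambda^{-1}\}-1+\eta,
\]
and $D\phi=\diag(\lambda,\lambda^{-1},1,\dots,1)$ on $\supp w'$.
\end{lemma}
\begin{proof}
For an integer $\ell$ let $\kappa=\lambda^{1/\ell}$, and choose $a,b$ with $|a|=|b|$ and $ab=\kappa-1$. Direct multiplication gives the classical identity
\[
(I+aW_2)(I+bW_1)(I-a\kappa^{-1}W_2)(I-b\kappa W_1)=\diag(\kappa,\kappa^{-1},1,\dots,1).
\]
Repeat this word $\ell$ times. Denote the $4\ell$ factors by $I+a_jW_{i_j}$, and the product of the first $j$ of them by $A_j$. Thus $A_0=I$ and $A_{4\ell}=\diag(\lambda,\lambda^{-1},1,\dots,1)$. As $\ell\to\infty$, the $a_j$ are $O(\ell^{-1/2})$, and each $A_j$ lies within $O(\ell^{-1/2})$ of a matrix $\diag(\lambda^s,\lambda^{-s},1,\dots,1)$ with $s\in[0,1]$. We may therefore fix $\ell$ so that, for $1\leq j\leq4\ell$, we have $|a_j|\leq\frac12$ and
\begin{equation}\label{eq:partial}
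\norm{A_{j-1}-I}+4|a_j|\norm{A_{j-1}}\leq\max\{\lambda,\lambda^{-1}\}-1+\eta.
\end{equation}

We construct diffeomorphisms $\phi_j$, weights $w_j$ and decreasing open sets $U_j\supseteq\supp w_j$ such that $D\phi_j=A_j$ on $U_j$. Start with $\phi_0=\id$, $w_0=w$ and $U_0=U$. Let $\Omega:=(-\frac1{10},\frac1{10})+\Z$, and fix $q$ as in Lemma~\ref{lem:weight} with support in $\Omega$. At step $j$, apply Lemma~\ref{lem:shear} to $U_{j-1}$, $K=\supp w_{j-1}$ and $i=i_j$, and put
\[
\phi_j:=\phi_{j-1}\circ\psi_{a_j,k},\qquad w_j:=w_{j-1}\,q(kx_i),\qquad U_j:=\{x\in K'\colon kx_i\in\Omega\}.
\]
Here $k$ is taken so large that $\norm{\phi_j-\phi_{j-1}}_0\leq\eta/(4\ell)$ and $w_j$ is $\eta/(4\ell)$-equivalent to $w_{j-1}$.

The map $\psi_{a_j,k}$ preserves $U_{j-1}$, so $D\phi_j=A_{j-1}D\psi_{a_j,k}$ on $U_{j-1}$. On $U_j$ this equals $A_{j-1}(I+a_jW_i)=A_j$. On all of $U_{j-1}$ its distance from $I$ is bounded by the left side of~\eqref{eq:partial}. Outside $U_{j-1}$ we have $D\phi_j=D\phi_{j-1}$. Hence $\phi:=\phi_{4\ell}$ and $w':=w_{4\ell}$ are as required.
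\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\delta>0$ and $0<\eta<\frac12$. Take a weight $w$ of integral one. Applying Lemma~\ref{lem:weight} with two periodic functions with disjoint supports, we obtain two weights which are $\eta$-equivalent to $w$ and are supported in disjoint open sets $U^+,U^-\subseteq B$. Apply Lemma~\ref{lem:stretch} to them with $\lambda=1+\delta$ and $\lambda=(1+\delta)^{-1}$ respectively. This produces diffeomorphisms $\phi^\pm$ with disjoint supports, and weights $w^\pm$ which are $2\eta$-equivalent to $w$.

Put $\phi:=\phi^+\circ\phi^-$ and $u:=\phi-\id$. Then $0<\norm{u}_1\leq\delta+2\eta$. Consider the linear functional
\[
\Phi(v):=\frac12\int(w^+-w^-)\,\partial_1v_1
\]
on $C^1(\overline B,\R^n)$. Its norm is at most $1+2\eta$, and $|\Phi(v)|\leq2\eta\norm{v}_1$ whenever $\dv v=0$. On the other hand, $\partial_1u_1=\delta$ on $\supp w^+$ and $\partial_1u_1=-\delta/(1+\delta)$ on $\supp w^-$. Hence $\Phi(u)\geq(1-2\eta)\delta/(1+\delta)$.

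Let $v$ be divergence-free. We may assume that $\norm{u-v}_1\leq\norm{u}_1$, so that $\norm{v}_1\leq2\norm{u}_1$. Evaluating $\Phi$ on $u-v$ gives
\[
\frac{\norm{u-v}_1}{\norm{u}_1}\geq\frac1{1+2\eta}\left(\frac{(1-2\eta)\delta}{(1+\delta)(\delta+2\eta)}-4\eta\right).
\]
The right side tends to $1/(1+\delta)$ as $\eta\to0$. It suffices to take $\delta<\varepsilon$ and then $\eta$ sufficiently small.
\end{proof}

\section{The conjecture of Boukhecham and Ounesli.}\label{sec:conj}

Proposition~\ref{prop:R} allows us to regularise maps which are only approximately measure-preserving, provided that the scale is large compared with the defect. To obtain a retraction, we let the defect determine the scale.

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (i)--(iii)]
For $f\in\cC$ put $t(f):=\norm{\rho_f-1}_0^{1/2}$. This function is continuous and vanishes exactly on $\cP$. By~\eqref{eq:D}, the set
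\[
\mathcal W:=\cP\cup\{f\in\cC\setminus\cP\colon(f,t(f))\in\cD\}
\]
is open in $\cC$. Define $r\colon\mathcal W\to\cP$ by $r(f)=f$ on $\cP$ and $r(f)=R(f,t(f))$ elsewhere. Since $\norm{\rho_f-1}_0=t(f)^2$, Proposition~\ref{prop:R} shows that $r$ is continuous. So $\tilde r(u):=r(\pi\circ u)$ is a retraction of an open subset of $\cB$ onto $\cP$.

Given a neighbourhood of $f$ in $\cP$, choose a ball about $f$ in $\cB$ which $\tilde r$ maps into it. Then $(g,s)\mapsto\tilde r((1-s)g+sf)$ contracts the intersection of this ball with $\cP$ inside the given neighbourhood. This proves (i).

By~\eqref{eq:D} and a partition of unity, there is a continuous function $\tau\colon\cC\to(0,t_0)$ such that $(f,t)\in\cD$ whenever $0<t\leq\tau(f)$. For $f\in\cP$ set $H(f,0)=f$ and $H(f,s)=R(f,s\tau(f))$ for $s>0$. Proposition~\ref{prop:R} gives the continuity of $H$, proving (ii).

Finally, $f\mapsto R(f,\tau(f))$ maps $\cC$ into $\cP$. Its restriction to $\cP$ is homotopic to the identity by $H$. As a self-map of $\cC$ it is homotopic to the identity by following first the path $f^s$ and then the path $h_s\circ g$. This proves (iii).
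\end{proof}

Being expanding is an open condition in the $C^1$ topology, and the number of sheets is locally constant on $\cC$. A locally contractible metric space is locally arcwise connected. Thus Conjecture~\ref{conj} follows from part~(i), applied to each pair of components if $M$ is disconnected.

For part (iv) we use the following theorem of Toru\'nczyk~\cite{To}. \emph{A separable, completely metrisable absolute neighbourhood retract $X$ is locally homeomorphic to $\ell_2$ if, for every sequence of compact metric spaces $Q_j$ with continuous maps $F_j\colon Q_j\to X$, and every open cover $\mathcal O$ of $X$, there are continuous maps $G_j\colon Q_j\to X$ which are $\mathcal O$-close to $F_j$ and whose images form a discrete family.} Here $\mathcal O$-close means that $F_j(z)$ and $G_j(z)$ always lie in a common member of $\mathcal O$. We verify this condition by composing with small diffeomorphisms which escape from every compact set, much as Dobrowolski and Toru\'nczyk~\cite{DT} do for topological groups.

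\begin{proof}[Proof of Theorem~\ref{thm:main}, part (iv)]
The space $\cP$ is separable and complete, and it is an absolute neighbourhood retract by (i). Let $F_j$ and $\mathcal O$ be given. In a flat chart of $M$ take concentric balls $K\subseteq U$ about $0$, with $K$ closed, and let $\psi_{a,k}$ be given by Lemma~\ref{lem:shear} for $i=1$. Extended by the identity, these maps preserve $\mu$.

As $a\to0$, we have $\psi_{a,k}\to\id$ in $C^1$, uniformly in $k$. Composition is continuous in the $C^1$ topology. A partition of unity therefore gives a continuous function $a\colon\cP\to(0,\frac12]$ such that $f$ and $f\circ\psi_{a(f),k}$ lie in a common member of $\mathcal O$ for all $f\in\cP$ and $k\geq k_0$.

For $g\in\cP$ let $\omega(g,\cdot)$ be the modulus of continuity of $Dg$ on $K$. Note that $\omega(g,1/k)\to0$ uniformly for $g$ in a compact set. Choose $s_0\in(0,1)$ with $p'(s_0)=0$ and put $y_k=s_0e_1/k$. For large $k$ we have $D\psi_{a,k}(0)=I+aW_1$ and $D\psi_{a,k}(y_k)=I$, and the images of $0$ and $y_k$ under $\psi_{a,k}$ are $O(1/k)$. Hence $g=f\circ\psi_{a(f),k}$ satisfies
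\[
Dg(0)-Dg(y_k)=a(f)\,Dg(y_k)W_1+o(1)
\]
as $k\to\infty$, uniformly for $f$ in a compact set. Consequently
\begin{equation}\label{eq:osc}
\omega(g,1/k)\geq a(f)\,|\partial_2g(y_k)|-o(1).
\end{equation}
For $f$ in a compact set, the first term on the right is bounded below by a positive constant independent of $k$, because $Dg(y_k)=Df(\psi_{a(f),k}(y_k))$.

Define $G_j(z):=F_j(z)\circ\psi_{a(F_j(z)),k_j}$, choosing $k_j\geq j$ inductively. By the last observation we can take $k_j$ so large that the error in~\eqref{eq:osc} is at most $1/j$ on $F_j(Q_j)$ and $G_j(Q_j)$ is disjoint from the preceding images.

It remains to show that these disjoint compact sets form a locally finite family. Otherwise, along a subsequence, there are $z_j\in Q_j$ with $G_j(z_j)\to g\in\cP$. Then $\omega(G_j(z_j),1/k_j)\to0$, while $\partial_2g(0)\neq0$. So~\eqref{eq:osc} forces $a_j:=a(F_j(z_j))\to0$. It follows that $F_j(z_j)=G_j(z_j)\circ\psi_{-a_j,k_j}\to g$. Hence $a_j\to a(g)>0$, a contradiction.
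\end{proof}

Regularisation lets one transfer results from smooth dynamics to $C^1$-generic maps. We give one example, which should be compared with the non-ergodic volume-preserving $C^1$ expanding maps of Quas~\cite{Qu}.

\begin{cor}
On a closed connected manifold, a generic $C^1$ expanding map preserving $\mu$ is exact, and in particular mixing.
\end{cor}
\begin{proof}
By Lin's criterion~\cite{Li}, $f$ is exact if and only if $\norm{L_f^ju}_{L^1}\to0$ for every $u\in L^1(\mu)$ of mean zero. As $L_f$ is a contraction of $L^1$, these norms decrease in $j$, and it suffices to test a countable dense set of continuous $u$. For such $u$ the norms depend continuously on $f$ by Lemma~\ref{lem:transfer}. So the exact maps form a $G_\delta$ set. This set contains the smooth expanding maps in $\cP$ by the theorem of Krzy\.zewski and Szlenk~\cite{KS}, and these are dense by Theorem~\ref{thm:main}(ii).
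\end{proof}

\section{Tangent vectors in spaces of mappings.}\label{sec:tangent}

For $f\in\cP$ let $T_f$ be the linear space of all $v\in\cB$ such that
\[
\int_Md(\psi\circ\pi)_{f(x)}\bigl(v(x)\bigr)\,d\mu(x)=0\qquad\text{for every smooth }\psi\colon N\to\R.
\]
If $s\mapsto f_s$ is a curve in $\cP$ with $f_0=f$ which is differentiable at $0$ as a curve in $\cB$, then its velocity belongs to $T_f$. Indeed, $\int\psi\circ\pi\circ f_s\,d\mu$ is constant. We now show that $T_f$ nevertheless fails to approximate $\cP$ to first order. The idea is to perturb $f$ on one sheet, and to add up the contributions of all sheets in order to obtain a divergence-free field.

\begin{prop}\label{prop:angle}
Let $n\geq2$ and let $f\in\cP$ be smooth. There are $c>0$ and maps $g_k\in\cP\setminus\{f\}$ converging to $f$ such that $\dist(g_k-f,T_f)\geq c\norm{g_k-f}_1$.
\end{prop}
\begin{proof}
Let $\gamma_1\colon B'\to M$ be the inverse of a flat chart, where the ball $B'$ is so small that $F:=f\circ\gamma_1$ is a diffeomorphism onto an evenly covered open subset of $N$. Let $\gamma_1,\dots,\gamma_d\colon B'\to M$ parametrise the sheets, so that $f\circ\gamma_i=F$. Write $m_i$ for the smooth density of $\gamma_i^*\mu$; thus $m_1=1$. Let $B$ be a ball with $\overline B\subseteq B'$, and put $\xi:=F^{-1}\circ\pi$ on a neighbourhood of $F(\overline B)$ in $\R^m$. The formula
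\[
\Lambda v(y):=\sum_{i=1}^dm_i(y)\,D\xi(F(y))\,v(\gamma_i(y))
\]
defines a bounded linear operator $\Lambda\colon\cB\to C^1(\overline B,\R^n)$. If $v\in T_f$, then testing with functions $\psi$ supported in $F(B)$ shows that $\Lambda v$ is divergence-free.

Let $\phi=\id+u$ be given by Theorem~\ref{thm:local} for a small $\varepsilon\leq\frac12$. Define $g$ by $g\circ\gamma_1=F\circ\phi$ on $B'$ and $g=f$ elsewhere. It is the composition of $f$ with a diffeomorphism preserving $\mu$, so $g\in\cP$. Also $0<\norm{g-f}_1\leq C\norm{u}_1$. Only the first sheet contributes to $\Lambda(g-f)$, and therefore
\[
\Lambda(g-f)(y)=u(y)+\Gamma(y,u(y)),\qquad\Gamma(y,z):=D\xi(F(y))\bigl(F(y+z)-F(y)\bigr)-z.
\]
The smooth function $\Gamma$ vanishes to second order at $z=0$, because $\xi\circ F=\id$. Hence $\norm{\Lambda(g-f)-u}_1\leq C\norm{u}_1^2$. For every $v\in T_f$ we obtain
\[
\norm{\Lambda}\,\norm{g-f-v}_1\geq\norm{u-\Lambda v}_1-C\norm{u}_1^2\geq\tfrac12\norm{u}_1-C\norm{u}_1^2.
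\]
The constants do not depend on $\varepsilon$. Letting $\varepsilon\to0$ gives the required sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:notsub}]
Suppose that $\cP$ is a differentiable submanifold near some point. Let $\Theta$ be the straightening diffeomorphism and $T$ the corresponding closed subspace. By Theorem~\ref{thm:main}(ii), there is a smooth $f\in\cP$ in the region straightened by $\Theta$. Every vector in $D\Theta(f)^{-1}T$ is the velocity of a curve in $\cP$ through $f$, and so lies in $T_f$. For $g\in\cP$ tending to $f$ we have
\[
g-f=D\Theta(f)^{-1}\bigl(\Theta(g)-\Theta(f)\bigr)+o(\norm{g-f}_1).
\]
Thus $\dist(g-f,T_f)=o(\norm{g-f}_1)$, contradicting Proposition~\ref{prop:angle}.

Similarly, suppose that a retraction $r$ of a neighbourhood of $\cP$ in $\cB$ onto $\cP$ is Fr\'echet differentiable at a smooth $f\in\cP$. Then $Dr(f)v$ is the velocity of $s\mapsto r(f+sv)$, so $Dr(f)$ takes values in $T_f$. For $g\in\cP$ we have $g-f=r(g)-r(f)=Dr(f)(g-f)+o(\norm{g-f}_1)$, and we reach the same contradiction.
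\end{proof}

\begin{remark}
The group of $C^1$ symplectomorphisms of a closed symplectic manifold also fails to be a differentiable submanifold near the identity. Work in a Darboux chart in which $x_1$ and $x_2$ are conjugate coordinates. In Lemma~\ref{lem:shear}, replace $Z$ by the Hamiltonian vector field of $\pm\Psi$. The additional components are $O(1/k)$ in $C^1$ and vanish where $\chi$ is locally constant, so the lemma is unchanged. The maps $g_k$ in Proposition~\ref{prop:angle}, for $f=\id$, are then symplectic, and the preceding proof applies.
\end{remark}

\appendix
\section{Appendix to Section~\ref{sec:reg}: Regularisation of covering maps.}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Fix $f\in\cC$. Cover $N$ by finitely many closed coordinate balls $A$, each with an evenly covered neighbourhood which lies in a flat chart and whose sheets lie in flat charts. If $g$ is sufficiently $C^1$-close to $f$, the inverse function theorem provides inverse branches $\gamma_1^g,\dots,\gamma_d^g$ of $g$ over $A$, depending continuously on $g$ in the $C^1$ topology. They exhaust $g^{-1}(A)$, since $g$ is injective on a fixed neighbourhood of each sheet of $f$ over $A$ and maps the complement of these neighbourhoods outside $A$. In the charts,
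\[
L_gu=\sum_{i=1}^d(u\circ\gamma_i^g)\,|\det D\gamma_i^g|,\qquad D\gamma_i^g=(Dg\circ\gamma_i^g)^{-1}.
\]
This gives the first continuity statement and the smoothness of $\rho_g$ for smooth $g$. Differentiating once shows that $D\rho_g$ is linear in the matrices $D^2g\circ\gamma_i^g$, with coefficients which are continuous functions of the $D\gamma_i^g$. The remaining statements follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Smoothness and continuity are standard properties of convolution. Consider the seminorms
\[
N_t(u):=\norm{S_tu-u}_1+t^{-1}\norm{S_tu-u}_0+t\norm{S_tu}_2
\]
on $\cB$. They satisfy $N_t(u)\leq C\norm{u}_1$ with $C$ independent of $t$. If $u$ is smooth, then $\norm{S_tu-u}_0=O(t^2)$ because $\theta$ is even, and so $N_t(u)=O(t)$. Smooth functions are dense in $\cB$, so $N_t(u)\to0$ for every $u\in\cB$. Finally,
\[
N_{t_k}(u_k)\leq N_{t_k}(u)+C\norm{u_k-u}_1\to0.\qedhere
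\]
\end{proof}

\end{document}
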